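\documentclass[twoside,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\rz}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\hx}{\widehat x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scu}{\operatorname{sym\,curl}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\stat}[2]{\par\vspace{4mm}\noindent{\bf #1:}\quad{\em #2}\par\vspace{3mm}}
\newcommand{\step}[1]{\par\vspace{3mm}\noindent{\bf #1:}\quad}
\newcommand{\pf}{\par\noindent{\sc Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\vspace{3mm}}

\begin{document}

\begin{center}
{\LARGE\bf Failure of strict physicality\\[2mm]
for minimizers of the Ball--Majumdar energy\\[3mm]
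in three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\begin{abstract}
\noindent
{\small We study the Landau--de Gennes energy of a nematic liquid crystal with four elastic constants and the logarithmic bulk potential of Ball and Majumdar. Minimizers are known to stay away from the boundary of the physical range in the one-constant case and in two dimensions. Whether this holds in three dimensions for general elastic constants has been an open problem. We show that it does not. For an explicit set of coercive elastic constants with nonempty interior, low temperature, and radial anchoring on a ball, the global minimizer is unique, discontinuous at the center, and perfectly ordered there. The boundary datum is smooth and strictly physical. The proof rests on the ``deep quench'' relation between logarithmic and obstacle potentials. We solve the limiting obstacle problem with the help of null Lagrangians, and we obtain a quadratic growth estimate which is strong enough to persist at positive temperature.}
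\end{abstract}

\section{Introduction}

Let $\Omega\subset\rz^3$ be a bounded Lipschitz domain, and let ${\cal S}_0$ and ${\cal S}_1$ be the sets of symmetric $3\times3$ matrices of trace $0$ and $1$. The state of a nematic liquid crystal is described by a field $Q:\Omega\to{\cal S}_0$ such that
$$P:=Q+\tfrac13 I$$
is the second moment of a probability density on the unit sphere $S^2$. This forces the eigenvalues of $Q$ into the \emph{physical range} $(-\frac13,\frac23)$. Following \cite{KKLS}, Ball and Majumdar \cite{BM} encoded this restriction in the potential
\begin{equation}\label{psi}
\psi(P):=\inf\Big\{\int_{S^2}f\ln f\,{\rm d}p:\ f\ge0,\ \int_{S^2}p\otimes p\,f\,{\rm d}p=P\Big\},\qquad P\in{\cal S}_1,
\end{equation}
where ${\rm d}p$ is the normalized surface measure. This function is nonnegative, convex and invariant under rotations. It equals $+\infty$ unless $P$ is positive definite. With summation over repeated indices, the free energy is
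\begin{align}\label{energy}
\calI(Q):=\int_\Omega\Big(&L_1Q_{ij,k}Q_{ij,k}+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}+L_4Q_{kl}Q_{ij,k}Q_{ij,l}\nonumber\\
&+\theta\,\psi(Q+\tfrac13I)-\bar\kappa\,|Q|^2\Big)\dx,
\end{align}
with temperature $\theta>0$ and coupling constant $\bar\kappa\ge0$. We set $\calI(Q)=+\infty$ if the potential term is not integrable. For a given boundary datum $Q_b$, we consider the problem
$$({\cal P}_\theta)\qquad\mbox{Minimize $\calI(Q)$ over all $Q\in H^1(\Omega;{\cal S}_0)$ with $Q=Q_b$ on $\partial\Omega$.}$$

The cubic term is what allows the splay and bend constants to differ. With a polynomial bulk potential it makes the energy unbounded from below, and this was a main reason for introducing (\ref{psi}). If $L_4\ge0$ and
\begin{equation}\label{coerc}
L_1':=L_1-\tfrac13L_4>0,\qquad -L_1'<L_3<2L_1',\qquad L_2>-\tfrac35L_1'-\tfrac1{10}L_3,
\end{equation}
then the elastic density is uniformly coercive on the physical range, and $({\cal P}_\theta)$ has a solution for data of finite energy; see \cite{BM,Ball}.

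Finite energy places $Q$ in the physical range only almost everywhere. A field is called \emph{strictly physical} if the essential infimum of $\lambda_{\min}(Q)+\frac13$ over every compact subset of $\Omega$ is positive. This is the counterpart of the separation property for phase field models. If $L_2=L_3=L_4=0$, minimizers with strictly physical boundary data have this property by the maximum principle. The extension to general elastic constants is an open problem, discussed by Ball in \cite{Ball}.

Several partial answers are known. Evans, Kneuss and Tran \cite{EKT} proved partial regularity for a class of singular functionals modeled on (\ref{energy}). For $L_4=0$ in three dimensions, Geng and Tong \cite{GT} excluded contact with the boundary of the physical range for potentials that blow up like a sufficiently large power. For weaker singularities they bounded the dimension of the contact set. The associated gradient flow was studied in \cite{LLX}. In two dimensions, Bauman and Phillips \cite{BP1,BP2} proved interior regularity and strict physicality, in \cite{BP2} for the full elastic energy including the cubic term. To the best of our knowledge, no minimizer of (\ref{energy}) with smooth, strictly physical boundary data was known to be singular or to reach the boundary of the physical range.

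We show that the answer in three dimensions is negative. Our assumption on the elastic constants is the following.

\vspace{3mm}
\noindent{\bf (A1)}\quad $L_4>0$, \ $L_2+L_3\le0$, \ and
$$a:=\frac{L_1+\frac23(L_2+L_3)}{L_4}-\frac13\ \in\ \Big(0,\frac1{200}\Big].$$

\noindent The set of constants satisfying both {\bf (A1)} and (\ref{coerc}) has nonempty interior in $\rz^4$. It contains, for instance, $(L_1,L_2,L_3,L_4)=(1,0,0,2.97)$. Let $\Omega$ be a ball centered at the origin, and write $r=|x|$ and $\hx=x/r$. We will prove the following.

\vspace{2mm}
(i) At $\theta=0$, where $\theta\psi$ is replaced by the obstacle constraint $P\ge0$, the perfectly ordered hedgehog $P_0:=\hx\otimes\hx$ is the only minimizer with its own boundary values (Theorem 3.3).

\vspace{2mm}
(ii) For small $\theta>0$ and suitable radial anchoring, the only solution to $({\cal P}_\theta)$ is
$$Q_*=s(r)\big(\hx\otimes\hx-\tfrac13I\big),\qquad c\,\theta\,r^2\le1-s(r)\le C\,\theta\,r^2$$
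(Theorem 4.3). Hence $Q_*$ is discontinuous and not strictly physical. If $\bar\kappa>0$, one may take the usual anchoring, with the order parameter at its bulk equilibrium value.

\vspace{2mm}
No symmetry is imposed on the competitors. The result also gives counterexamples in every bounded Lipschitz domain (Corollary 4.4). It contrasts with the classical one-constant model, where the core of the hedgehog melts and is unstable at low temperature \cite{GM}. Discontinuous minimizers for specially designed integrands with coefficients depending on the unknown go back to Giusti and Miranda \cite{GiMi}.

Our strategy comes from the work of Colli, Farshbaf-Shaker, Gilardi and Sprekels \cite{CFGS} on the control of Cahn--Hilliard systems. They treat an obstacle potential as the deep quench limit of logarithmic potentials with a vanishing weight, and convexity makes their estimates independent of that weight. To tie the logarithmic minimizers to a given obstacle minimizer, they add a quadratic term to the cost, a device due to Barbu \cite{Barbu}.

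We use this correspondence in the opposite direction, since here the obstacle problem is the one that can be solved. We are not free to alter the energy, so the quadratic term has to be found in the energy itself. We extract it with null Lagrangians. The first of these extends to tensor fields the one in Lin's proof \cite{Lin} that $x/|x|$ minimizes the Dirichlet integral among sphere-valued maps. Mere convergence as $\theta\searrow0$ would not give (ii), because it cannot exclude a melted core of very small radius. We therefore compare every competitor with an exact radial equilibrium.

The paper proceeds as follows. Section 2 normalizes the problem, collects the facts on $\psi$ that we need, and constructs the radial equilibrium. Section 3 treats the obstacle problem. In Section 4 we return to positive temperature and prove the main result.

Throughout, $B$ is the open unit ball, and integrals without a domain are taken over $B$. Matrices carry the Euclidean norm, and eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\lambda_3$. For a field $T$ with values in $\rz^{M\times3}$ we put
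\begin{equation}\label{null}
N(\nabla T):=\sum_{i=1}^M\sum_{j,k=1}^3\big(\partial_jT_{ij}\,\partial_kT_{ik}-\partial_kT_{ij}\,\partial_jT_{ik}\big).
\end{equation}
This quadratic form is the same in all orthonormal frames. It is a sum of $2\times2$ Jacobians, so for $T\in H^1$ its integral depends only on the trace of $T$. We also use Hardy's inequalities
\begin{equation}\label{hardy}
\int\frac{|v|^2}{r^{2+\gamma}}\dx\le\frac4{(1-\gamma)^2}\int\frac{|\nabla v|^2}{r^{\gamma}}\dx,\qquad
\int\frac{|v|^2}{(1-r)^2}\dx\le C\int r^2|\nabla v|^2\dx,
\end{equation}
for $v\in H^1_0(B)$ and $0\le\gamma<1$.

\section{General assumptions and radial equilibria}

Let $\Omega=B_R$ be the ball of radius $R$, and put
\begin{equation}\label{scal}
\alpha:=\frac{\theta R^2}{L_4},\qquad\kappa:=\frac{\bar\kappa R^2}{L_4},\qquad P(x):=Q(Rx)+\tfrac13I\quad(x\in B).
\end{equation}
We introduce
\begin{gather*}
W[P]:=(a\,\delta_{kl}+P_{kl})\,\partial_kP:\partial_lP,\qquad F(P):=\alpha\,\psi(P)-\kappa\,|P|^2,\\
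\calE_\alpha(P):=\int\big(W[P]+F(P)\big)\dx .
\end{gather*}
Let $(\operatorname{curl}Q)_{ij}=\epsilon_{jkl}Q_{il,k}$. Its squared norm is $|\nabla Q|^2-Q_{ij,k}Q_{ik,j}$. Since $Q$ is symmetric and traceless, its skew part has squared norm $\frac12|\dv Q|^2$. Hence
$$Q_{ij,k}Q_{ik,j}=|\dv Q|^2-N(\nabla Q),\qquad|\dv Q|^2=\tfrac23\big(|\nabla Q|^2-|\scu Q|^2+N(\nabla Q)\big).$$
Under {\bf (A1)} it follows that
\begin{equation}\label{red}
\calI(Q)=L_4R\,\calE_\alpha(P)+\tfrac23\,|L_2+L_3|\int_{B_R}|\scu Q|^2\dx+{\rm const},
\end{equation}
where the constant does not depend on $Q$ once its trace is fixed. The curl of a field $f_1(r)\,x\otimes x+f_2(r)I$ is skew, so the middle term vanishes for such fields. It therefore suffices to study $\calE_\alpha$.

For a unit vector $n$ we denote the uniaxial states by
$$U(t,n):=(1-t)\,n\otimes n+\tfrac t2\,(I-n\otimes n).$$
We write $\psi_u(t):=\psi(U(t,n))$ and $F_u(t):=F(U(t,n))$. Note that $U(t,n)-\frac13I=s\,(n\otimes n-\frac13I)$ with $s=1-\frac32t$. The remaining data are subject to the following assumption.

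\vspace{3mm}
\noindent{\bf (A2)}\quad The boundary datum is $P=U(t_b,\hx)$ on $\partial B$, and with a given $\Lambda\ge1$ we have
$$0\le\kappa\le\Lambda,\qquad\alpha/\Lambda\le t_b\le\Lambda\,\alpha .$$

From now on, $c$, $C$ and the constants in $O(\cdot)$ may depend on $a$ and $\Lambda$, but not on $\alpha$. The phrase ``for small $\alpha$'' refers to a threshold depending only on $a$ and $\Lambda$.

The logarithmic growth of $\psi$ is well known \cite{BM}. We need the following quantitative form of its convexity.

\stat{Lemma 2.1}{There is $t_0>0$ such that $\psi_u$ is smooth on $(0,t_0]$, and $b:=-\psi_u'$ satisfies there
\begin{equation}\label{basym}
|b(t)-1/t|\le C,\qquad\psi_u(t)\le\ln(1/t)+C.
\end{equation}
Moreover, let $t\in(0,t_0]$, $P\in{\cal S}_1$, and $\mu=(\mu_2,\mu_3)$ with $\mu_j:=\lambda_j(P)-\frac t2$. Then
\begin{equation}\label{breg}
\psi(P)-\psi_u(t)+b(t)\,(\mu_2+\mu_3)\ \ge\ c\,\min\Big\{\frac{|\mu|^2}{t^2},\frac{|\mu|}t\Big\}.
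\end{equation}}

\pf For a symmetric matrix $M$, let $Z(M):=\int_{S^2}e^{-p\cdot Mp}\,{\rm d}p$. By Jensen's inequality,
\begin{equation}\label{gibbs}
\psi(P)\ge-M:P-\ln Z(M),
\end{equation}
with equality if $P$ is the second moment of $e^{-p\cdot Mp}/Z(M)$. Take $M_\beta:={\rm diag}(0,\beta,\beta)$ with $\beta\ge1$, and let $\langle\cdot\rangle$ be the mean with respect to the corresponding density.

Under ${\rm d}p$, the variable $v:=1-p_1^2$ has the density $\frac12(1-v)^{-1/2}$ on $(0,1)$. Furthermore,
$$\int_0^1v^je^{-\beta v}(1-v)^{-1/2}\,{\rm d}v=j!\,\beta^{-j-1}\big(1+O(1/\beta)\big),\qquad j=0,1,2.$$
So the second moment is $U(t,e_1)$ with $t=\langle v\rangle=1/\beta+O(\beta^{-2})$, and we have
$$\langle(\beta v)^2e^{\beta v/2}\rangle\le C.$$
As ${\rm d}t/{\rm d}\beta=\langle v\rangle^2-\langle v^2\rangle<0$, the parameter $\beta$ is a smooth function of $t$. Equality in (\ref{gibbs}) gives $\psi_u(t)=-\beta t-\ln Z(M_\beta)$, whence $\psi_u'=-\beta$. This proves (\ref{basym}).

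For (\ref{breg}) we may assume $P={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$. Let $\eta=(\eta_2,\eta_3)$ with $|\eta|\le\frac12$, and set
$$M:=M_b+b\,{\rm diag}(0,\eta_2,\eta_3),\qquad X:=-b\,(\eta_2p_2^2+\eta_3p_3^2).$$
Since $|X|\le|\eta|\,bv$, we get
$$\ln\frac{Z(M)}{Z(M_b)}\le\langle e^X\rangle-1\le\langle X\rangle+\tfrac12\langle X^2e^{|X|}\rangle\le-\frac{bt}2(\eta_2+\eta_3)+C|\eta|^2 .$$
By (\ref{gibbs}), the left-hand side of (\ref{breg}) is thus at least $-b\,\eta\cdot\mu-C|\eta|^2$. Choose $\eta$ in the direction of $-\mu$, with length $\min\{\frac12,b|\mu|/(2C)\}$, and use (\ref{basym}).\qed

In particular,
\begin{equation}\label{Fu}
F_u'(t)=-\alpha\,b(t)+\kappa\,(2-3t).
\end{equation}
For fixed $\kappa>0$, the minimum point of $F_u$ on $(0,\frac23]$ tends to $0$ as $\alpha\searrow0$, and therefore equals $\alpha/(2\kappa)+O(\alpha^2)$. So {\bf (A2)}, with $\Lambda$ large, covers anchoring at the bulk equilibrium value.

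We turn to radial fields $V=U(t(r),\hx)$. A direct computation gives
$$W[V]=\tfrac32(1+a-t)\,(t')^2+\frac{g(t)}{r^2},\qquad g(t):=(4a+2t)\big(1-\tfrac32t\big)^2 .$$
Define $\Theta$ by $\Theta(0)=0$ and $\Theta'(t)=\sqrt{3(1+a-t)}$. The variational derivative of the elastic energy with respect to $t$ is then
$$\calL[t]:=-\Theta'(t)\,\Delta\big(\Theta(t)\big)+\frac{g'(t)}{r^2},\qquad\mbox{and we put}\quad z_0:=\calL[0]=\frac{2-12a}{r^2}.$$
The positivity of $z_0$ is the mechanism behind our result. Near the defect, the elastic energy pushes the state towards perfect order with a force of size $r^{-2}$. We set
$$\ve:=\alpha^{1/4},\qquad\ell:=1/\ve,\qquad\omega(r):=\alpha+r^{\ell-2},$$
and note that, for small $\alpha$,
\begin{equation}\label{om}
(1-r)\,\omega(r)\le C\ve\quad\mbox{for }0<r\le1.
\end{equation}

\stat{Proposition 2.2}{Assume {\bf (A1)} and {\bf (A2)}. For small $\alpha>0$ there is $t_*\in C^\infty((0,1])$ with $t_*(1)=t_b$ such that
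\begin{equation}\label{ode}
z:=\calL[t_*]=-F_u'(t_*)\quad\mbox{in }(0,1],
\end{equation}
\begin{equation}\label{odeest}
c\,\alpha r^2\le t_*\le C\alpha r^2,\qquad|t_*'|\le C\ve r,\qquad|z-z_0|\le C\omega .
\end{equation}}

\pf Let $D:=z_0+2\kappa$ and $\Lambda_1:=\Lambda(2+2\Lambda)$, so that $r^{-2}\le D\le(2+2\Lambda)r^{-2}$. By (\ref{basym}) and (\ref{Fu}),
\begin{equation}\label{lead}
\Big|\frac{g'(t)}{r^2}+F_u'(t)-\Big(D-\frac\alpha t\Big)\Big|\le C\alpha\qquad\mbox{if }0<t\le(2+\Lambda_1)\,\alpha r^2 .
\end{equation}

\step{Upper and lower solutions}With a constant $C_*$ to be chosen, and for $C_*\alpha\le1$, put
$$\eta:=C_*\alpha r^2+\Lambda_1r^\ell,\qquad t_\pm:=\frac\alpha D\,(1+\eta)^{\pm1}.$$
Then $c\,\alpha r^2\le t_-\le t_+\le(2+\Lambda_1)\alpha r^2$ and $t_-(1)\le t_b\le t_+(1)$. Moreover,
$$\pm\Big(D-\frac\alpha{t_\pm}\Big)\ge\frac{D\eta}{1+\eta}\ge\frac{C_*\alpha+\Lambda_1r^{\ell-2}}{2+\Lambda_1}.$$
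Differentiating twice and using $\alpha\ell^2=\ve^2$, we find
$$\big|\Theta'(t_\pm)\,\Delta(\Theta(t_\pm))\big|\le C\alpha\,(1+\ell^2r^\ell)=C(\alpha+\ve^2r^\ell).$$
None of these constants depends on $C_*$. Choosing first $C_*$ large and then $\alpha$ small, we obtain $\pm(\calL[t_\pm]+F_u'(t_\pm))>0$.

In the unknown $v=\Theta(t)$, equation (\ref{ode}) has the form $v''+\frac2rv'=G(r,v)$ with smooth $G$. The functions $\Theta(t_-)\le\Theta(t_+)$ are lower and upper solutions. On a compact interval, the Dirichlet problem with data between an ordered pair of lower and upper solutions has a solution between them \cite{DH}. We apply this on $[1/j,1]$, with the value $\Theta(t_b)$ at $r=1$, and let $j\to\infty$. By the Arzel\`a--Ascoli theorem we obtain a solution on $(0,1]$ with $t_-\le t_*\le t_+$.

\step{Estimates}We have $|D-\alpha/t_*|\le D\eta\le C\omega$. Hence (\ref{basym}) and (\ref{Fu}) give $|z-z_0|\le C\omega$, and (\ref{lead}) gives $|\Delta v|\le C\omega$. Thus $r^2v'$ has a limit at $r=0$, which vanishes because $v$ is bounded. Integration yields $|v'|\le C(\alpha r+r^{\ell-1}/\ell)\le C\ve r$.\qed

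We put $P_*:=U(t_*(r),\hx)$. This field belongs to $H^1(B)$ and has finite energy, by (\ref{basym}) and (\ref{odeest}). In addition,
\begin{equation}\label{close}
P_*-P_0=\tfrac12\,t_*\,(I-3P_0),\qquad|P_*-P_0|\le C\alpha r^2,\qquad|\nabla(P_*-P_0)|\le C\ve r .
\end{equation}

\stat{Lemma 2.3}{Let $\delta\in H^1_0(B;{\cal S}_0)\cap L^\infty$ and $\zeta:=-\hx\cdot\delta\hx$. Then
\begin{align}\label{shift}
\int\big(W[P_*+\delta]-W[P_*]\big)\dx\ \ge\ &\int\big(W[P_0+\delta]-W[P_0]+(z-z_0)\,\zeta\big)\dx\nonumber\\
&-C\ve\int\big(r^2|\nabla\delta|^2+|\delta|^2\big)\dx .
\end{align}}

\pf Let $V=U(t(r),\hx)$ with $t=0$ or $t=t_*$. We have the exact expansion
\begin{align*}
W[V+\delta]-W[V]={}&\big\{2(aI+V)_{kl}\,\partial_kV:\partial_l\delta+\delta_{kl}\,\partial_kV:\partial_lV\big\}\\
&+(aI+V+\delta)_{kl}\,\partial_k\delta:\partial_l\delta+2\,\delta_{kl}\,\partial_kV:\partial_l\delta,
\end{align*}
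where $\delta_{kl}$ now denotes the entries of $\delta$.

If $\delta\in C_c^\infty(B\setminus\{0\};{\cal S}_0)$, the integral of the braces equals $\int G:\delta\dx$ with a smooth ${\cal S}_0$-valued field $G$. This field is $O(3)$-equivariant, so it is a radial multiple of $P_0-\frac13I$. Testing with radial variations of $t$ identifies the multiple, and we get
$$\int\{\cdots\}\dx=\int\calL[t]\,\zeta\dx .$$
Now $|\nabla V|^2+|\calL[t]|\le Cr^{-2}$ is integrable, and a point has zero capacity. Approximation in $H^1$ with a uniform $L^\infty$ bound therefore extends this identity to all $\delta$ as in the statement.

It remains to subtract the two expansions. The difference of their second lines is estimated by (\ref{close}).\qed

\section{Minimality for the obstacle problem}

For $0\le\iota\le\frac1{100}$, consider the compact convex sets
$$K_\iota:=\{Y\in{\cal S}_1:\ \lambda_3(Y)\ge-\iota\}.$$
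The obstacle problem is posed in $K_0$. We allow $\iota>0$ because the fields arising in Section 4 violate the constraint slightly. For $Y\in K_\iota$ we write
$$t:=\lambda_2+\lambda_3=1-\lambda_1,\qquad m:=(\lambda_2^2+\lambda_3^2)^{1/2},$$
and we let $n=e_1,e_2,e_3$ be an orthonormal frame of eigenvectors.

Fix $\chi\in C^\infty(\rz;[0,1])$ with
\begin{equation}\label{chi}
\begin{gathered}
\chi=1\mbox{ on }(-\infty,\tfrac1{10}],\qquad\chi=0\mbox{ on }[\tfrac{23}{50},\infty),\qquad|\chi'|\le3,\\
\chi(t)\le\tfrac43(1-2t)\quad\mbox{for }t\le\tfrac12 .
\end{gathered}
\end{equation}
Such a function is obtained by mollifying, with an even kernel of radius $0.01$, the piecewise affine function that decreases from $1$ to $0$ on $[0.11,0.45]$. Define
$$\Phi(Y):=\chi(t)\,n\otimes n .$$
The eigenvalue $\lambda_1$ is simple when $t\le\frac{23}{50}$. So $\Phi$ is smooth in a neighborhood of $K_{1/100}$.

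Let $Y\in H^1(B;K_\iota)$, and abbreviate $\Phi=\Phi(Y)$. At a given point, components and directional derivatives will refer to the eigenframe at that point. We orient $n$ so that $h:=x\cdot n\ge0$, and we put $d_{jk}:=(\partial_kY)_{1j}$.

Given $m_1\in(0,\frac1{100}]$, we call $\{m\le m_1\}$ the \emph{ordered zone} and its complement the \emph{disordered zone}. In the ordered zone, $\Phi=n\otimes n$ and
$$\nu_{jk}:=e_j\cdot\partial_kn=\frac{d_{jk}}{\lambda_1-\lambda_j}\qquad(j=2,3;\ k=1,2,3).$$
There we split the transversal gradient of $n$ into a conformal part $\varrho=\varrho_1+{\rm i}\varrho_2$ and a shear $\sigma=\sigma_1+{\rm i}\sigma_2$:
$$\nu_{22}=\varrho_1+\sigma_1,\quad\nu_{33}=\varrho_1-\sigma_1,\quad\nu_{32}=\sigma_2+\varrho_2,\quad\nu_{23}=\sigma_2-\varrho_2 .$$
All components of $\nabla Y$ other than $\varrho$ are collected in
$$S:=|\sigma|^2+\nu_{21}^2+\nu_{31}^2+\sum_{k=1}^3\Big((\partial_kY)_{11}^2+\sum_{i,j\ge2}(\partial_kY)_{ij}^2\Big).$$
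In the disordered zone we set
$$\varrho:=0,\qquad S:=|\nabla Y|^2 .$$
The quantities $S$, $|\varrho|$ and $|1-r\varrho|$ do not depend on the choice of the frame. For $Y=P_0$ we have $S=0$ and $\varrho=1/r$.

\stat{Proposition 3.1}{Let $0<a\le\frac1{200}$. There are $m_0\in(0,\frac1{100}]$ and $C_1>0$, depending only on $a$, with the following property. For every $m_1\in(0,m_0]$ there are $\iota>0$ and $c_1>0$ such that each $Y\in H^1(B;K_\iota)$ satisfies almost everywhere
\begin{equation}\label{calib}
W[Y]-2a\,N(\nabla\Phi)\ \ge\ c_1S+\big((2-12a)\,t-C_1m^2\big)\,|\varrho|^2 .
\end{equation}}

\pf Suppose that $t\le\frac{23}{50}$. Apart from symmetry, the only nonzero entries of $\partial_k\Phi$ are
$$(\partial_k\Phi)_{1j}=\phi_j\,d_{jk},\qquad\phi_1:=-\chi'(t),\quad\phi_j:=\frac{\chi(t)}{\lambda_1-\lambda_j}\quad(j=2,3).$$
The second and third rows of $\partial_k\Phi$ thus vanish outside the first column, and they do not contribute to (\ref{null}). Hence
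\begin{equation}\label{NPhi}
N(\nabla\Phi)=2\sum_{j<k}\phi_j\phi_k\,(d_{jj}d_{kk}-d_{jk}d_{kj}),\qquad W[Y]=\sum_k(a+\lambda_k)\,|\partial_kY|^2 .
\end{equation}

\step{First estimate (ordered zone)}Here (\ref{NPhi}) gives $N(\nabla\Phi)=2(|\varrho|^2-|\sigma|^2)$. The part of $W[Y]$ containing $\varrho$ and $\sigma$ is $\sum_{j,k\ge2}b_{jk}\nu_{jk}^2$, where
$$b_{jk}:=2(a+\lambda_k)(\lambda_1-\lambda_j)^2=2a+2\lambda_k-4a\,(t+\lambda_j)+O(m^2).$$
Both $b_{22}+b_{33}$ and $b_{23}+b_{32}$ equal $4a+(2-12a)t+O(m^2)$, while $b_{22}-b_{33}$ and $b_{23}-b_{32}$ are $O(m)$. Therefore
$$\sum_{j,k\ge2}b_{jk}\nu_{jk}^2-2aN(\nabla\Phi)=(2-12a)\,t\,|\varrho|^2+8a|\sigma|^2+O\big(m^2|\varrho|^2+m|\varrho||\sigma|+m|\sigma|^2\big).$$
If $m\le a/2$, the remaining terms of $W[Y]$ are at least $\frac a2(S-|\sigma|^2)$. Young's inequality now proves (\ref{calib}) for $m\le m_0$, with suitable $m_0$ and $C_1$.

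\step{Second estimate (disordered zone)}We claim that for every $Y\in K_0$ with $t>0$ there is $\vartheta<1$ such that
\begin{equation}\label{strict}
2a\,|N(\nabla\Phi)|\le\vartheta\,W[Y]\qquad\mbox{for all values of }\nabla Y.
\end{equation}
This is trivial for $t\ge\frac{23}{50}$, so let $t<\frac{23}{50}$. As $\partial_kY$ is traceless,
$$W[Y]\ge\sum_{j,k}w_{jk}\,d_{jk}^2,\qquad w_{1k}:=\tfrac32(a+\lambda_k),\quad w_{2k}=w_{3k}:=2(a+\lambda_k).$$
Put $\Gamma_{jk}:=(w_{jj}w_{kk})^{1/2}=(w_{jk}w_{kj})^{1/2}$. Since $\lambda_2,\lambda_3\ge0$ and $\lambda_1\ge\frac12$,
$$\Gamma_{23}\ge2\sqrt{a(a+t)}\ge2a\sqrt{1+200\,t},\qquad\Gamma_{12},\Gamma_{13}\ge\sqrt{3a/2}.$$

If $0<t\le\frac1{10}$, then $\phi_1=0$, and only the pair $(j,k)=(2,3)$ occurs in (\ref{NPhi}). So (\ref{strict}) follows from $4a\phi_2\phi_3<2\Gamma_{23}$. We have $1/(\phi_2\phi_3)\ge(1-t)(1-2t)$, and it suffices that
$$(1-t)(1-2t)\sqrt{1+200\,t}>1 .$$
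This holds because the logarithm of the left-hand side is concave, vanishes at $t=0$, and is positive at $t=\frac1{10}$.

If $t>\frac1{10}$, then each $d_{jk}$ occurs in at most two of the products in (\ref{NPhi}). So (\ref{strict}) follows if $4a|\phi_j\phi_k|<\Gamma_{jk}$ for all $j<k$. By (\ref{chi}) and $\lambda_1-\lambda_2\ge1-2t$, we have $|\phi_1|\le3$ and $0\le\phi_2,\phi_3\le\frac43$. The required inequalities reduce to
$$\tfrac{64}9<2\sqrt{21}\qquad\mbox{and}\qquad16\,a<\sqrt{3a/2},$$
and both hold for $a\le\frac1{200}$. This proves the claim.

On $K_0$ we have $W[Y]\ge a|\nabla Y|^2$. Thus the quadratic form $W-2aN(\nabla\Phi)$ is positive definite at every point of the compact set $\{Y\in K_0:m\ge m_1\}$. Its coefficients are continuous in $Y$. It is therefore uniformly positive definite on $\{Y\in K_\iota:m\ge m_1\}$ for some $\iota>0$, which is (\ref{calib}) in the disordered zone.\qed

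The quantity $S$ vanishes for all translates of the hedgehog. The next result shows that it nevertheless controls a weighted distance from $P_0$, once the boundary values are fixed. This supplies the quadratic term announced in the Introduction.

\stat{Proposition 3.2}{There are absolute constants $\gamma\in(0,\frac12]$ and $C$ such that the following holds. If $Y\in H^1(B;K_\iota)$ has the trace $P_0$, and if $\delta:=Y-P_0$ and $q:=r|\varrho|$, then
\begin{equation}\label{rigid}
\calD:=\int\Big(r^2|\nabla\delta|^2+\frac{|\delta|^2}{(1-r)^2}+\frac{(1-q)^2}{r^\gamma}\Big)\dx\ \le\ C\int S\dx .
\end{equation}}

\pf Let $y:=(I-\Phi)x$. Let $T$ be the $10\times3$ matrix field whose rows are $y$ and the nine vectors $(y_i\Phi_{jk})_{k=1,2,3}$. Then $T\in H^1_0(B)$, and
$$|y|\le|T|\le Cr,\qquad|\nabla T|\le C(1+r|\nabla Y|).$$

\step{First estimate}We claim that, almost everywhere,
\begin{equation}\label{NT}
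N(\nabla T)\ge c\,\big(|\nabla T|^2+|1-r\varrho|^2\big)-C\,r^2S .
\end{equation}
By Young's inequality, it is enough to find at each point a tensor $\Xi$ such that
\begin{equation}\label{Xi}
|\nabla T-\Xi|\le Cr\sqrt S,\qquad|\Xi|^2+|1-r\varrho|^2\le C\,N(\Xi).
\end{equation}

In the disordered zone we have $|\nabla\Phi|\le C\sqrt S$. We let $\Xi$ be the gradient of $T$ computed with $\Phi$ held constant, so that $|\Xi|\le C$. The first row contributes
$$(\tr(I-\Phi))^2-|I-\Phi|^2=6-4\chi\ge2$$
to $N(\Xi)$. The other rows have gradients of rank at most one and contribute nothing. As $\varrho=0$, we obtain (\ref{Xi}).

In the ordered zone we have $y=x-hn$, and hence
$$\partial_ky=(I-n\otimes n)\,e_k-(y\cdot\partial_kn)\,n-h\,\partial_kn .$$
We let $\Xi$ be the value of $\nabla T$ obtained by setting $\sigma=\nu_{21}=\nu_{31}=0$. Then the first inequality in (\ref{Xi}) holds, and
$$|\Xi|\le C\big(|1-h\varrho|+|y||\varrho|\big).$$
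The derivatives in the direction $e_1$ vanish in $\Xi$. So only the Jacobians with $\{j,k\}=\{2,3\}$ enter $N(\Xi)$. For the row $y$, this Jacobian equals $|1-h\varrho|^2$. For the other rows, note that $\partial_l(y_in_jn_k)=y_in_j\,\partial_ln_k$ when $k\ge2$, because $n_k=0$. Their Jacobians therefore add up to $|y|^2|\varrho|^2$. Consequently,
$$N(\Xi)=2\,|1-h\varrho|^2+2\,|y|^2|\varrho|^2 .$$
Since $0\le r-h\le|y|$, we also have $|1-r\varrho|\le|1-h\varrho|+|y||\varrho|$. This proves (\ref{Xi}), and thus (\ref{NT}).

\step{Second estimate}For $0<\gamma\le\frac12$, the field $r^{-\gamma/2}T$ belongs to $H^1_0(B)$. Hence
$$0=\int N\big(\nabla(r^{-\gamma/2}T)\big)\dx\ge\int r^{-\gamma}\Big(N(\nabla T)-C\gamma\Big(|\nabla T|^2+\frac{|T|^2}{r^2}\Big)\Big)\dx .$$
We insert (\ref{NT}), use (\ref{hardy}), and fix $\gamma$ so small that the terms with the factor $\gamma$ are absorbed. The result is
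\begin{equation}\label{korn}
\int r^{-\gamma}\Big(|\nabla T|^2+\frac{|T|^2}{r^2}+|1-r\varrho|^2\Big)\dx\le C\int S\dx .
\end{equation}
As $|1-q|\le|1-r\varrho|$, this bounds the last term of $\calD$.

\step{Third estimate}The function $m$ is a Lipschitz function of $Y$, so $m\in H^1_0(B)$. In the ordered zone,
$$m\,\partial_km=\lambda_2(\partial_kY)_{22}+\lambda_3(\partial_kY)_{33}.$$
Thus $|\nabla m|\le C\sqrt S$ almost everywhere in both zones, and
\begin{equation}\label{mest}
\int m^2\dx\le C\int S\dx .
\end{equation}

In the ordered zone, $|\nabla Y-\nabla\Phi|\le C(\sqrt S+m|\varrho|)$. Comparing $\nabla n$ with $\nabla\hx=(I-P_0)/r$, we also find
$$r\,|\nabla\Phi-\nabla P_0|\le C\big(|1-r\varrho|+|n-\hx|+r\sqrt S\big).$$
Here $|n-\hx|\le\sqrt2\,|y|/r$, because $h\ge0$. Since $mq\le m+|1-r\varrho|$, we arrive at
$$r\,|\nabla\delta|\le C\Big(|1-r\varrho|+\frac{|T|}r+r\sqrt S+m\Big).$$
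This inequality also holds in the disordered zone, where $r|\nabla\delta|\le r\sqrt S+2$ and $\varrho=0$. Now (\ref{korn}) and (\ref{mest}) bound the first term of $\calD$, and (\ref{hardy}) bounds the second.\qed

We have $W[P_0]=4a/r^2=2aN(\nabla P_0)$ and $\Phi(P_0)=P_0$. For every $Y\in H^1(B;K_\iota)$ with trace $P_0$, it follows that
\begin{equation}\label{excess}
\int\big(W[Y]-W[P_0]\big)\dx=\int\big(W[Y]-2a\,N(\nabla\Phi)\big)\dx .
\end{equation}
We can now solve the deep quench problem, whose energy on $H^1(B;K_0)$ is
$$\calE_0(P):=\int\big(W[P]-\kappa|P|^2\big)\dx .$$

\stat{Theorem 3.3}{Let $0<a\le\frac1{200}$ and $\kappa\ge0$. Every $P\in H^1(B;K_0)$ with trace $P_0$ satisfies
$$\calE_0(P)\ge\calE_0(P_0)+c\int r^2|\nabla(P-P_0)|^2\dx,$$
where $c>0$ depends only on $a$.}

\pf On $K_0$ we have $m\le t$ and $|P|\le1=|P_0|$. If $m_1\le\min\{m_0,1/C_1\}$, the last term in (\ref{calib}) is nonnegative. The assertion follows from (\ref{excess}), (\ref{calib}) and (\ref{rigid}).\qed

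\section{Minimality at positive temperature}

In this section, {\bf (A1)} and {\bf (A2)} are in force and $\alpha>0$ is small. We fix a competitor $P\in H^1(B;K_0)$ with $\calE_\alpha(P)<\infty$ and with the same trace as $P_*$. We put
$$\delta:=P-P_*,\qquad Y:=P_0+\delta,\qquad\zeta:=-\hx\cdot\delta\hx .$$
Then $\delta$ is bounded by an absolute constant, and $Y$ has the trace $P_0$. By (\ref{close}), $\lambda_3(Y)\ge-t_*/2\ge-C\alpha$. So Section 3 applies to $Y$ for small $\alpha$. The symbols $t$, $m$, $\varrho$, $q$, $S$ and $\calD$ will refer to $Y$. For the eigenvalues of $P$ we write
$$\mu_j:=\lambda_j(P)-\tfrac12t_*\quad(j=2,3),\qquad\mu:=(\mu_2,\mu_3),\qquad u:=\mu_2+\mu_3 .$$

Combining (\ref{shift}), (\ref{excess}) and (\ref{calib}), we obtain
\begin{equation}\label{master}
\calE_\alpha(P)-\calE_\alpha(P_*)\ \ge\ c_1\int S\dx+\int\calR\dx-C\ve\,\calD,
\end{equation}
where
$$\calR:=z_0\,q^2\,t-C_1\frac{q^2m^2}{r^2}+(z-z_0)\,\zeta+F(P)-F(P_*).$$
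Our task is to bound $\calR$ from below.

\subsection{Estimate of the remainder}

\stat{Lemma 4.1}{Almost everywhere in $B$,
\begin{gather}
|\mu_j-\lambda_j(Y)|\le Ct_*|\delta|\quad(j=2,3),\qquad|u-t|\le Ct_*|\delta|^2,\label{eig1}\\
|u|\le|\delta|,\qquad|\zeta-u|\le C|\delta|^2 .\label{eig2}
\end{gather}}

\pf We have $u=\lambda_1(P_*)-\lambda_1(P)$, so $|u|\le|\delta|$. If $|\delta|>\frac1{10}$, the other bounds follow from (\ref{close}) and the Lipschitz continuity of the eigenvalues.

Let $|\delta|\le\frac1{10}$. The expansion of the simple eigenvalue $\lambda_1$ at $P_*$ gives $u=\zeta+O(|\delta|^2)$.

Next, consider the matrices $Y+\tau(P_*-P_0)$ with $0\le\tau\le1$, which join $Y$ to $P$. Their largest eigenvalue is simple, and its unit eigenvector $n_\tau$ satisfies $|n_\tau\otimes n_\tau-P_0|\le C|\delta|$. The derivative of this eigenvalue with respect to $\tau$ is
$$n_\tau\cdot(P_*-P_0)\,n_\tau=-t_*+\tfrac32\,t_*\big(1-(n_\tau\cdot\hx)^2\big)=-t_*+O(t_*|\delta|^2).$$
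Integration in $\tau$ gives the estimate for $u-t$.

Finally, $P$ differs from $Y+\frac12t_*(I-3\,n_0\otimes n_0)$ by $O(t_*|\delta|)$. The two smaller eigenvalues of the latter matrix are $\lambda_j(Y)+\frac12t_*$ with $j=2,3$. This proves the first estimate in (\ref{eig1}).\qed

\stat{Proposition 4.2}{There is $m_1\in(0,m_0]$, depending only on $a$ and $\Lambda$, such that for small $\alpha$, almost everywhere in $B$,
\begin{equation}\label{rem}
\calR\ge-C\ve\,E,\qquad\mbox{where}\quad E:=\frac{(1-q)^2}{r^\gamma}+\frac{|\delta|^2}{(1-r)^2}.
\end{equation}}

\pf Since $\delta$ is bounded, we have $q^2|\delta|^2\le CE$. By (\ref{om}), $\omega|\delta|^2\le C\ve E$. Lemma 4.1 and (\ref{odeest}) thus yield $\calR\ge\calR_1-C\ve E$, where
\begin{equation}\label{R1}
\calR_1:=z_0\,q^2u-2C_1\frac{q^2|\mu|^2}{r^2}+(z-z_0)\,u+F(P)-F(P_*).
\end{equation}

We first exploit the convexity of $\psi$. A computation with the eigenvalues gives
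$$|P|^2-|P_*|^2=-(2-3t_*)\,u+u^2+|\mu|^2 .$$
Hence (\ref{Fu}), (\ref{ode}), (\ref{breg}) and $\alpha/t_*\ge c\,r^{-2}$ imply
\begin{equation}\label{gain}
F(P)-F(P_*)+z\,u\ \ge\ \frac{c_2}{r^2}\,H-3\Lambda|\mu|^2,\qquad H:=\min\Big\{\frac{|\mu|^2}{t_*},\,|\mu|\Big\}.
\end{equation}
The constant $c_2>0$ depends only on $a$ and $\Lambda$. We now fix $q_0:=\min\{\frac12,c_2/16\}$, and we choose $m_1\le m_0$ with
$$2m_1\,(5C_1+3\Lambda)\le\tfrac12c_2,\qquad4C_1m_1\le1 .$$
For small $\alpha$ we have $t_*\le m_1$. By (\ref{eig1}) we may also assume that $|\mu|\le2m_1$ in the ordered zone, and in particular wherever $q\ne0$.

\step{First case, $|1-q|\le q_0$}Here $q\ne0$. We write
$$\calR_1=z_0(q^2-1)\,u-2C_1\frac{q^2|\mu|^2}{r^2}+\big(F(P)-F(P_*)+z\,u\big).$$
Since $|\mu|^2=H\max\{t_*,|\mu|\}\le2m_1H$, the choice of $m_1$ and (\ref{gain}) give
$$r^2\calR_1\ge\tfrac12c_2H-8\,|1-q|\,|\mu| .$$
If $|\mu|\ge t_*$, then $H=|\mu|$, and the right-hand side is nonnegative. If $|\mu|<t_*$, then $H=|\mu|^2/t_*$, and by Young's inequality the right-hand side is at least $-Ct_*(1-q)^2$. In both cases,
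$$\calR_1\ge-C\alpha(1-q)^2\ge-C\ve E .$$

\step{Second case, $|1-q|>q_0$}Here
\begin{equation}\label{room}
1+r^{-\gamma}+q^2\le CE ,
\end{equation}
and we can estimate the terms in (\ref{R1}) separately. As $P\ge0$, we have $\mu_j\ge-t_*/2$. Hence $u\ge-t_*$ and $|\mu|\le u+2t_*$. Where $q\ne0$, it follows that
$$z_0\,u-2C_1\frac{|\mu|^2}{r^2}\ge\frac{(2-12a-4C_1m_1)\,u-2t_*}{r^2}\ge-\frac{4t_*}{r^2}\ge-C\alpha .$$
So the first two terms in (\ref{R1}) add up to at least $-C\alpha q^2$. Next, by (\ref{om}), (\ref{odeest}) and (\ref{eig2}),
$$|(z-z_0)\,u|\le C\omega|\delta|\le C\ve\Big(1+\frac{|\delta|^2}{(1-r)^2}\Big).$$
Finally, $\psi(P)\ge0$ and $|P|\le1$, so that (\ref{basym}) gives
$$F(P)-F(P_*)\ge-\alpha\,\psi_u(t_*)-\kappa\,(1-|P_*|^2)\ge-C\alpha\Big(1+\ln\frac1{\alpha r^2}\Big)\ge-C\ve\,r^{-\gamma}.$$
In view of (\ref{room}), we again have $\calR_1\ge-C\ve E$.\qed

\subsection{The main result}

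We can now return to the original variables.

\stat{Theorem 4.3}{Assume {\bf (A1)}, and let $\Lambda\ge1$. There are $\alpha_0,c_0,C_0>0$, depending only on $a$ and $\Lambda$, with the following property. Let $\Omega=B_R$, let $\alpha$ and $\kappa$ be given by {\rm(\ref{scal})}, and suppose that
$$0<\alpha\le\alpha_0,\qquad0\le\kappa\le\Lambda,\qquad Q_b=\big(1-\tfrac32t_b\big)\big(\hx\otimes\hx-\tfrac13I\big),\qquad\frac\alpha\Lambda\le t_b\le\Lambda\alpha .$$
Then $({\cal P}_\theta)$ has exactly one solution $Q_*$, and the following assertions hold.

\vspace{2mm}
{\rm(i)} $Q_*=s(r)(\hx\otimes\hx-\frac13I)$ with $s\in C^\infty((0,R])$, and
$$c_0\,\frac{\theta\,r^2}{L_4}\ \le\ \lambda_{\min}(Q_*(x))+\frac13\ =\ \frac{1-s(r)}3\ \le\ C_0\,\frac{\theta\,r^2}{L_4}\qquad(0<r\le R).$$
In particular, $Q_*$ is not strictly physical, and it has no representative that is continuous at the origin.

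\vspace{2mm}
{\rm(ii)} Every $Q\in H^1(B_R;{\cal S}_0)$ with trace $Q_b$ satisfies
$$\calI(Q)\ \ge\ \calI(Q_*)+\frac{c_0L_4}{R^2}\int_{B_R}|x|^2\,|\nabla(Q-Q_*)|^2\dx .$$}

\pf We choose the parameters in the following order. Proposition 3.1 gives $m_0$ and $C_1$, and Proposition 4.2 gives $m_1$. With this $m_1$, Proposition 3.1 gives $\iota$ and $c_1$. Lastly, we take $\alpha$ so small that $Y$ has values in $K_\iota$ and that the preceding results apply. None of these choices depends on the competitor.

We have $\int E\dx\le\calD$. Hence (\ref{master}), (\ref{rem}) and (\ref{rigid}) yield
$$\calE_\alpha(P)-\calE_\alpha(P_*)\ \ge\ (c-C\ve)\,\calD .$$
As $\ve=\alpha^{1/4}$, the right-hand side is at least $\frac c2\int r^2|\nabla(P-P_*)|^2\dx$ for $\alpha\le\alpha_0$.

Put $Q_*(x):=P_*(x/R)-\frac13I$. Then $\scu Q_*=0$, and (\ref{red}) gives (ii) for every $Q$ of finite energy. For all other $Q$ it is trivial. Thus $Q_*$ is the only minimizer.

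The bounds in (i) follow from (\ref{odeest}), since $\lambda_3(P_*)=t_*/2$. Finally, $s(r)\to1$ as $r\searrow0$, so the limit of $Q_*$ along a ray depends on the direction of the ray.\qed

The smallness condition in Theorem 4.3 holds on any given ball at sufficiently low temperature. It also holds at any given temperature on sufficiently small balls. The shape of the domain plays no role.

\stat{Corollary 4.4}{Assume {\bf (A1)}. Let $\bar\kappa\ge0$, let $\Omega\subset\rz^3$ be a bounded Lipschitz domain, and let $x_0\in\Omega$. For every sufficiently small $\theta>0$ there is a datum $Q_b$, smooth in a neighborhood of $\partial\Omega$ and with $\min_{\partial\Omega}\lambda_{\min}(Q_b)>-\frac13$, such that $({\cal P}_\theta)$ has a unique solution. This solution is discontinuous at $x_0$, and its smallest eigenvalue tends to $-\frac13$ as $x\to x_0$.}

\pf We may assume $x_0=0$ and $\overline\Omega\subset B_R$. Apply Theorem 4.3 with $\Lambda=\max\{1,\kappa\}$ and $t_b=\alpha$, and take the restriction of $Q_*$ to $\partial\Omega$ as the datum. Every competitor on $\Omega$, extended by $Q_*$, is a competitor on $B_R$. So the assertion follows from Theorem 4.3.\qed

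\noindent{\bf Remark 4.5:}\quad Under (\ref{coerc}), these examples lie within the range of the existence theory of \cite{BM}. They show that the two-dimensional theorem of \cite{BP2} has no analogue in three dimensions, and that partial regularity cannot be improved to full regularity for (\ref{energy}).

The cubic term is essential to the construction, and the anisotropy is strong: for $L_2=L_3=0$, the ratio of the bend and splay constants at perfect order is $(1+a)/a$. We have not tried to optimize the bound $a\le\frac1{200}$. Our argument cannot extend beyond $a=\frac16$, where $z_0$ changes sign. It does not decide whether minimizers are always strictly physical in the special case $L_4=0$, $L_2+L_3\ne0$.

\end{document}
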